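# Sharp bounds on the Fano factor in random sequential adsorption of shrinking particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study irreversible adsorption on a line of particles that shrink from length $l$ to unit length on landing. The lost length is divided between the two ends according to an arbitrary probability law. We obtain the filling factor and the variance exactly for every law and every $l$. We prove that the Fano factor is never below its car parking value $0.0510\ldots$, which is attained only by shrinking to the center. The largest possible Fano factor grows as $0.308\ln l$, so strong shrinking can make the statistics super-Poissonian.

## I. Introduction

In random sequential adsorption (RSA), particles land at random and stay wherever they fit, until no room is left [1]. For unit particles on a line, the car parking problem, the mean and the variance of the final number per unit length tend to [2–5]

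$$\rho_0=0.7475979\ldots,\qquad \sigma_0^2=0.038156\ldots$$

The variance-to-mean ratio, or Fano factor, is $\Phi_0=0.0510\ldots$

This ratio matters because parking is a model of pair creation by a fast particle in a semiconductor [6], where the Fano factor limits the energy resolution of a detector [7]. The ionization threshold exceeds the energy spent on a pair. In the parking picture, a particle therefore shrinks after it lands, and the surplus is shared between the two new gaps.

Subashiev and Luryi [8] solved two such models. For shrinking to the center they found $\Phi=\Phi_0$. For retraction of one randomly chosen endpoint, with shrinking ratio $l<2$, they obtained integral formulas whose numerical evaluation shows a rise of $\Phi$ with $l$. They also treated expanding particles, for which an earlier model is that of Ref. [9]. They stated their method for piecewise constant gap distributions.

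Later work includes Gaussian limit theorems [10], the variance in binary mixtures [11], and counting statistics on a lattice [12]. The coverage has been optimized over interaction potentials [13] and minimized over a family of particle shapes [14]. Numerical results show that nonuniform landing can reduce fluctuations [15]. To our knowledge, the extreme values of the Fano factor over all shrinking rules have not been determined.

In this paper we extend the recursive Laplace transform method of Refs. [2, 8] to every rule and every $l$, and then find these extremes. Let $\alpha$ be the filling factor and $\alpha_c$ its value for shrinking to the center. Our main result is

$$\Phi\ \ge\ \Phi_0+\frac1{50}\left(1-\frac{\alpha_c}{\alpha}\right),\tag{1}$$

where $\alpha>\alpha_c$ for every other rule. Thus $\Phi_0$ is the exact minimum for each $l$, and the minimizing rule is unique. At the other extreme we prove that, as $l\to\infty$,

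$$\frac{\Phi_{\rm endpoint}}{\ln l}\to 2e^{-\gamma}-1\approx0.123,\qquad \frac{\sup_{\rm rules}\Phi}{\ln l}\to C\approx0.308.\tag{2}$$

Here $\gamma$ is Euler's constant and $C$ is the maximum of the elementary function (24). The only numerical inputs taken from the literature are $0.7475<\rho_0<0.7477$ and $\Phi_0<0.0512$.

## II. Statistics of adsorption

A particle of length $l>1$ lands uniformly in a gap of length $x>l$. It then gives up a length $S$ at its left end and $l-1-S$ at its right end. The values $S\in[0,l-1]$ are drawn independently from a fixed law, which we call the *rule*. Angular brackets denote averages over this law. Shrinking to the center is $S=(l-1)/2$. Endpoint retraction is $S=0$ or $l-1$ with equal probabilities.

Let $N$ be the number of particles at jamming. We seek $\alpha=\lim \mathbf E N/x$, the specific variance $\mu=\lim{\rm var}\,N/x$, and $\Phi=\mu/\alpha$.

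**Recursion.** We measure a gap by its reduced available length $L=2(x-l)/(l+1)$. Then $N(L)=0$ for $L\le0$, and for $L>0$, in distribution,

$$N(L)=1+N'(U-A)+N''(L-U-B).\tag{3}$$

Here $U$ is uniform on $[0,L]$, the primes denote independent copies, and

$$A=1+\delta,\qquad B=1-\delta,\qquad \delta=\frac{l-1-2S}{l+1}.$$

Both $A$ and $B$ are at least $\varepsilon=2/(l+1)$. The case $\delta=0$ is standard RSA, and its quantities will carry the subscript $0$.

Put $m=\mathbf EN$, $n=\mathbf EN(N-1)/2$ and $V={\rm var}\,N$. These grow at most polynomially, since $N\le x$. Define

$$(\mathcal Af)(L)=\Big\langle\int_0^L[f(t-A)+f(t-B)]\,dt\Big\rangle .$$

Because $A+B=2$, Eq. (3) gives

$$Lm=L+\mathcal Am,\qquad Ln=\mathcal A(n+m)+(m*m)(L-2),\tag{4}$$

$$LV=\mathcal AV+L\,{\rm var}\,[m(U-A)+m(L-U-B)],\tag{5}$$

where $*$ denotes convolution.

**Functions describing the rule.** The rule enters only through

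$$s(u)=\langle e^{-uA}+e^{-uB}\rangle=2e^{-u}\langle\cosh u\delta\rangle .$$

With $c(u)=e^{-2u}$ we have

$$s_0=2e^{-u}\le s\le 1+c,\qquad s\le2e^{-\varepsilon u}.\tag{6}$$

We define

$$k=\frac{2-s}{u},\qquad \beta=e^{-\int_0^uk},\qquad R=\int_u^\infty\beta,\qquad \rho=R(0),$$

together with $y=R/\beta$ and $W=c/\beta$. Since $0<k\le2$, we have $W\le1$. As $u\to0$, uniformly over all rules,

$$\beta=1-2u+O(u^2),\qquad R=\rho-u+O(u^2),\qquad W=1+O(u^2).\tag{7}$$

## III. Filling factor

A hat denotes the Laplace transform in $L$. The operator $\mathcal A$ transforms into multiplication by $s(p)/p$, so Eq. (4) gives $-\hat m'=p^{-2}+s\hat m/p$. The function $p^2\beta(p)$ has logarithmic derivative $s/p$, and by Eq. (6) it stays bounded as $p\to\infty$. Hence $(p^2\beta\hat m)'=-\beta$, and

$$\hat m(p)=\frac{y(p)}{p^2}=\frac{\rho}{p^2}+\frac{2\rho-1}{p}+O(1).\tag{8}$$

To invert this expansion we show that $m$ approaches a straight line. By Eq. (4), $m$ is locally Lipschitz for $L>0$, and $m'$ is locally Lipschitz for $L>2$. Differentiating twice gives, for almost every $L>4$,

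$$Lm''(L)=-\Big\langle\int_{L-A}^Lm''+\int_{L-B}^Lm''\Big\rangle .$$

Let $M_i$ be the essential supremum of $|m''|$ on $[2i,2i+2]$. For $i\ge3$ we get $M_i\le\max(M_{i-1},M_i)/i$, and hence $M_i\le M_{i-1}/i$. So $m$ is linear up to an error smaller than any exponential. Equation (8) identifies the line as $\rho(L+2)-1$. In the original units, with the same error,

$$\mathbf EN=\alpha(x+1)-1,\qquad \alpha=\frac{2}{l+1}\int_0^\infty\beta(u)\,du.\tag{9}$$

The function $\beta$ increases with $s$, and $\cosh u\delta$ increases with $|\delta|$. At fixed $l$, the filling factor is therefore largest for endpoint retraction. It is smallest for shrinking to the center, where it equals $\alpha_c=2\rho_0/(l+1)$, and it exceeds $\alpha_c$ for every other rule.

## IV. Variance and Fano factor

**Exact variance.** The second equation in (4) transforms into $-\hat n'=s(\hat n+\hat m)/p+c\,\hat m^2$. Its solution is $\hat n=Q/(p^2\beta)$, where

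$$Q(p)=\int_p^\infty\omega(u)\,du,\qquad \omega=\frac{sR}{u}+\frac{WR^2}{u^2}.\tag{10}$$

By Eq. (7), $\omega=\rho^2/u^2+O(1)$ near zero. Thus

$$Q(p)=\frac{\rho^2}{p}+K+O(p),\qquad K=\int_0^\infty\Big(\omega-\frac{\rho^2}{u^2}\Big)du,$$

and $\hat n=\rho^2/p^3+(K+2\rho^2)/p^2+O(1/p)$. By Sec. III, the transform of $m^2$ is $2\rho^2/p^3+2\rho(2\rho-1)/p^2+O(1/p)$. Since $V=2n+m-m^2$, we obtain $\hat V=\sigma^2/p^2+O(1/p)$, where

$$\sigma^2=3\rho+2\int_0^\infty\left[\frac{sR}{u}+\frac{WR^2-\rho^2}{u^2}\right]du.\tag{11}$$

Since $V\ge0$, Karamata's Tauberian theorem [16] gives $L^{-2}\int_0^LV\to\sigma^2/2$. The variance on the right of Eq. (5) is bounded, because the linear parts of its two terms add up to a nonrandom number. Equation (5) then gives $V/L\to\sigma^2$. Therefore

$$\mu=\frac{2\sigma^2}{l+1},\qquad \Phi=\frac{\sigma^2}{\rho}.$$

For endpoint retraction, Eqs. (9) and (11) are the formulas of Ref. [8], now established for all $l$.

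**Comparison with standard RSA.** Equation (11) contains large cancellations, so we first subtract the standard RSA result exactly. Assume that $v=\langle\delta^2\rangle>0$, and put

$$w=\frac{s-s_0}{u},\qquad D=\int_0^uw,\qquad r=R-\beta y_0 .$$

Then $\beta=\beta_0e^D$, and $w>0$ is $O(u)$ at zero and exponentially small at infinity. From $y_0'=k_0y_0-1$ we find $r'=-w\beta y_0$, and $r(\infty)=0$. So $r(u)$ is the mass of $[u,\infty)$ under the positive measure

$$d\nu=w\beta y_0\,du=R_0\,w\,e^D du,\qquad \int d\nu=r(0)=\rho-\rho_0.$$

Substituting $R=\beta y_0+r$ into Eq. (10) gives

$$\omega=e^D\omega_0+w\beta y_0+wr+r\left[\xi-\rho_0\Big(\frac{s_0}{u}\Big)'\right]+\frac{Wr^2}{u^2},\tag{12}$$

where

$$\xi=\frac{s_0}{u}+\rho_0\Big(\frac{s_0}{u}\Big)'+\frac{2cy_0}{u^2}.$$

By Eq. (8), $\xi$ is bounded near zero. We also introduce the positive functions

$$Z(u)=\frac1u+\int_0^u\frac{1-W}{t^2}\,dt,\qquad \zeta=u\beta Z .$$

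They satisfy $Z'=-W/u^2$ and

$$u\zeta'=(s-1)\zeta-c,\qquad \zeta=1-2u+O(u^2).\tag{13}$$

We now integrate Eq. (12) over $u>\eta$. Both $D(\eta)$ and $r(\eta)-r(0)$ are $O(\eta^2)$. Up to terms that vanish with $\eta$, integration by parts gives

$$\int_\eta^\infty e^D\omega_0\,du=\frac{\rho_0^2}{\eta}+K_0+\int\frac{Q_0}{R_0}\,d\nu,$$

$$-\rho_0\int_\eta^\infty r\Big(\frac{s_0}{u}\Big)'du=\frac{2\rho_0r(0)}{\eta}-\rho_0\int\Big(2+\frac{s_0}{u}\Big)d\nu,$$

$$\int_\eta^\infty\frac{Wr^2}{u^2}\,du=\frac{r(0)^2}{\eta}-2\int_0^\infty\frac{rwy_0\zeta}{u}\,du .$$

The divergent terms add up to $\rho^2/\eta$. By Fubini's theorem, the last integral and the term $wr$ combine into $-\int H\,d\nu$, where

$$H(u)=\int_0^u\frac{w(t)}{t}\,\big[2y_0(t)\zeta(t)-t\big]\,dt.\tag{14}$$

Using $\sigma^2=3\rho+2K$ and $\sigma_0^2=\Phi_0\rho_0$, we arrive at the identity

$$\frac{\sigma^2-\Phi_0\rho}{2}=\int\left[\frac{5-\Phi_0}{2}-2\rho_0+\frac{Q_0}{R_0}-\frac{\rho_0s_0}{u}-H\right]d\nu+\int_0^\infty r\xi\,du.\tag{15}$$

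**Minimum of the Fano factor.** Let $\vartheta=\frac{d}{du}\ln(e^uw/u)$. In the Appendix we prove that, for all $u>0$,

$$\xi\ge0,\tag{16}$$

$$\frac{Q_0}{R_0}-\frac{\rho_0s_0}{u}\ge-\rho_0\frac{(uR_0)'}{uR_0}-0.031,\tag{17}$$

$$H-\rho_0(w+\vartheta)\le0.19.\tag{18}$$

The first two inequalities concern standard RSA alone. The third holds for every rule.

The singular term in Eq. (17) is removed by one more integration by parts, whose boundary terms vanish:

$$-\int\frac{(uR_0)'}{uR_0}\,d\nu=\int_0^\infty uR_0\Big(\frac{e^Dw}{u}\Big)'du=\int(w+\vartheta-1)\,d\nu .$$

Equations (15)–(18) therefore give

$$\frac{\sigma^2-\Phi_0\rho}{2}\ge\left[\frac{5-\Phi_0}{2}-3\rho_0-0.031-0.19\right](\rho-\rho_0).$$

For $\rho_0<0.7477$ and $\Phi_0<0.0512$ the bracket exceeds $0.01$. Multiplying by $2/\rho$ and using $\rho_0/\rho=\alpha_c/\alpha$ proves Eq. (1).

**Strong shrinking.** We turn to Eq. (2). Write

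$$\omega-\frac{\rho^2}{u^2}=\frac{sR}{u}-\frac{W(\rho^2-R^2)}{u^2}-\rho^2\,\frac{1-W}{u^2}.$$

For $u\le1$, the first two terms on the right add up to $O(\rho)$ by Eq. (7). For $u\ge1$, the second term has integral $O(\rho)$, because $\rho^2-R^2\le2\rho u$ and $W\le c/\beta_0$. Hence, uniformly over all rules,

$$\Phi=\frac{2J}{\rho}-2\kappa\rho+O(1),\qquad J=\int_1^\infty\frac{sR}{u}\,du,\qquad \kappa=\int_0^\infty\frac{1-W}{u^2}\,du.\tag{19}$$

Put $\tau=\ln u$, $\varphi(\tau)=u\beta(u)$ and $\Lambda=\ln l$. Then

$$\rho=\int_0^\infty\varphi\,d\tau+O(1),\qquad J=\int_0^\infty\varphi(\tau)\left[\int_1^{e^\tau}\frac{s}{u}\,du\right]d\tau.\tag{20}$$

By Eq. (6), the inner integral is at most $\tau+1$. The logarithmic derivative of $\varphi$ is $s(e^\tau)-1$, which decreases, so $\varphi$ is log-concave. Since $s\le2e^{-\varepsilon u}$ and $\varepsilon l\ge1$,

$$\varphi(\tau)\le{\rm const}\cdot\varphi(\Lambda)\,e^{-(\tau-\Lambda)}\qquad(\tau\ge\Lambda).\tag{21}$$

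An asterisk will mark the limiting case $s_*=1+c$. In this case $u\beta_*$ increases to $\varphi_*=e^{-\gamma}/2$, so $\varphi\le\varphi_*$ for every rule. Equation (13) is solved by $\zeta_*=1-2u\beta_*$. Letting $u\to\infty$ and using $Z(\infty)=\kappa$, we find

$$\varphi_*\kappa_*=1-e^{-\gamma}.\tag{22}$$

Now fix $\lambda\ge0$. Consider the rule in which a particle shrinks to its center with probability $\lambda/\Lambda$ and otherwise retracts an endpoint. For $1\le u\le l$,

$$\ln\frac{\beta}{\beta_*}=\int_0^u\frac{s-s_*}{t}\,dt=-\frac{\lambda\ln u}{\Lambda}+O\Big(\frac1\Lambda+\varepsilon u\Big).$$

Thus $\varphi(\Lambda\theta)\to\varphi_*e^{-\lambda\theta}$ for $0<\theta<1$, while the inner integral in Eq. (20) is $\Lambda\theta+O(1)$. Dominated convergence and Eq. (21) give $\kappa\to\kappa_*$ and

$$\frac\rho\Lambda\to\varphi_*b(\lambda),\qquad \frac J{\Lambda^2}\to\varphi_*\int_0^1\theta e^{-\lambda\theta}d\theta,\qquad b(\lambda)=\frac{1-e^{-\lambda}}{\lambda}.\tag{23}$$

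By Eqs. (19) and (22), $\Phi/\Lambda$ tends to

$$\Psi(\lambda)=2\left[\frac1\lambda-\frac1{e^\lambda-1}-(1-e^{-\gamma})\,\frac{1-e^{-\lambda}}{\lambda}\right].\tag{24}$$

Endpoint retraction is the case $\lambda=0$. It has $\Psi(0)=2e^{-\gamma}-1$, which is the first limit in Eq. (2), and $\alpha\sim e^{-\gamma}(\ln l)/l$. The maximum $C=\max_{\lambda\ge0}\Psi\approx0.308$ occurs near $\lambda=1.85$.

**Maximum of the Fano factor.** It remains to show that no rules give a limit above $C$. Take any sequence of rules with $l\to\infty$, and pass to a subsequence along which $|\delta|$ converges in distribution.

Suppose first that the limit law is not concentrated at 1. Then $s(e^M)$ stays below a constant less than 1, for some fixed $M$ and all large $l$. Hence $\varphi$ decays exponentially at a uniform rate, $J=O(1)$, and $\Phi=O(1)$.

Otherwise $s\to s_*$ pointwise and $\kappa\to\kappa_*$. Given a small $\eta>0$, fix $M$ so that $\varphi(M)\ge(1-\eta)\varphi_*$ for all large $l$. Put $\Lambda'=\Lambda-M$ and define a real $\lambda$ by

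$$\int_M^\Lambda\varphi\,d\tau=\varphi(M)\,\Lambda'\,b(\lambda).$$

We use the standard comparison of a log-concave function with an exponential. On $[M,\Lambda]$ the difference $\varphi(\tau)-\varphi(M)e^{-\lambda(\tau-M)/\Lambda'}$ has zero integral, and it changes sign at most once, from plus to minus. The mean of $\tau-M$ with weight $\varphi$ on this interval is therefore at most $\Lambda'[1/\lambda-1/(e^\lambda-1)]$.

Log-concavity also gives $\varphi\ge(1-\eta)\varphi(\Lambda)$ on $[M,\Lambda]$. By Eq. (21), the region $\tau>\Lambda$ then contributes $O(\Lambda\varphi(\Lambda))=O(\rho)$ to $J$. Since $\rho\ge\varphi(M)\Lambda'b(\lambda)$, Eq. (19) yields

$$\Phi\le2\Lambda'\left[\frac1\lambda-\frac1{e^\lambda-1}-\kappa\varphi(M)b(\lambda)\right]+O(1).$$

The bound $\varphi\le\varphi_*$ gives $b(\lambda)\le1/(1-\eta)$, so $\lambda\ge-O(\eta)$. By Eq. (22), $\limsup\Phi/\Lambda\le C+O(\eta)$. Letting $\eta\to0$ completes the proof of Eq. (2).

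## V. Conclusions

We have solved the adsorption of shrinking particles for an arbitrary rule and an arbitrary shrinking ratio. The smallest Fano factor is exactly that of car parking. In the parking model of energy branching, this means that equal sharing of the surplus is optimal, and that every other sharing law gives a strictly larger Fano factor.

There is no upper bound independent of $l$. Endpoint retraction becomes super-Poissonian at large $l$, although this is not visible in the range $l<2$ studied before. It gives the largest filling factor but not the largest Fano factor. Letting a fraction of about $1.85/\ln l$ of the particles shrink to their centers raises $\Phi$ by a factor of about 2.5, and this is asymptotically the most that any rule can achieve.

We have not proved that $\Phi$ is monotone in $l$ for endpoint retraction, and the constant $1/50$ in Eq. (1) is not optimized. Our bounds do not cover a random final size or the expanding particles of Ref. [8].

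## Appendix: Proof of inequalities (16)–(18)

**Bounds for standard RSA.** For any differentiable $f$,

$$[\beta_0(y_0-f)]'=-\beta_0(1+f'-k_0f),\qquad k_0=2b(u).\tag{A1}$$

First take $f=e^uj$ with $j=\rho_0-(1-\rho_0)u$. Then $f(0)=y_0(0)$ and

$$1+f'-k_0f=\sum_{i\ge2}(i-1)\left[\rho_0\frac{i+2}{i+1}-1\right]\frac{u^i}{i!}\le0,$$

because $\rho_0<3/4$. Hence $y_0\ge e^uj$. Since $\xi=2e^{-u}(e^{-u}y_0-j)/u^2$, this proves Eq. (16).

Next take $f=u+\frac34e^{-2u/3}$, for which

$$1+f'-k_0f=2e^{-u}\left[1-\tfrac14e^{u/3}\big(1+3b(u)\big)\right].$$

The bracket vanishes at zero. It is concave, because $b(u)=\int_0^1e^{-u\theta}d\theta$. By Eq. (A1), $\beta_0(y_0-f)$ can only decrease first and increase afterwards. It starts at $\rho_0-\frac34<0$ and tends to zero, so it is never positive. In addition, $m\ge1$ in Eq. (8) gives $y_0\ge u$. Thus

$$\max(u,\,e^uj)\le y_0\le u+\tfrac34e^{-2u/3}.\tag{A2}$$

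Inequality (17) states that

$$\Omega=Q_0+\rho_0\left[\frac{(1-s_0)R_0}{u}-\beta_0\right]+0.031R_0\ge0 .$$

Since $\Omega(\infty)=0$, it suffices to show that

$$-\frac{u^2\Omega'}{\beta_0}=(e^{-u}y_0-j)^2-j^2+\rho_0(y_0-u)+0.031u^2\tag{A3}$$

is nonnegative. Note that $0.3056<j(7/4)<0.3062$. There are three cases.

* If $j\le0$, the square is at least $j^2$, and $y_0\ge u$.
* If $j>0$ and $u\ge7/4$, then $j<0.175u$, so $j^2<0.031u^2$.
* If $u\le7/4$, we drop the square and use $y_0\ge e^uj$. The function
$$\frac{\rho_0(e^uj-u)-j^2}{u^2}={\rm const}+\rho_0\sum_{i\ge3}\big[\rho_0-i(1-\rho_0)\big]\frac{u^{i-2}}{i!}$$
is decreasing. At $u=7/4$ we have $e^uj>u$, so its value there exceeds $-0.175^2>-0.031$.

This proves Eq. (17).

**Bound on $H$.** Equations (6) and (13) give $u(1-\zeta)'\ge c(1-\zeta)$. The function $P=(1-e^{-4u})/2$ satisfies $uP'/P=2uc/\sinh2u\le c$. The ratio $(1-\zeta)/P$ starts at 1 and therefore never decreases, so $\zeta\le(1+e^{-4u})/2$. With Eq. (A2),

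$$2y_0\zeta-u\le h(u)\equiv ue^{-4u}+\tfrac34e^{-2u/3}+\tfrac34e^{-14u/3}\le\tfrac32 .$$

Since $|\delta|\le1$, we have $\cosh u\delta-1\le\delta^2(\cosh u-1)$, which means $w/u\le vb(u)^2$. Hence $H\le v\int_0^uhb^2$.

The Laplace transform of $b^2$ is

$$I(p)=(p+2)\ln(p+2)-2(p+1)\ln(p+1)+p\ln p,$$

so that

$$\int_0^\infty hb^2=\ln\tfrac{25}{24}+\tfrac34I(\tfrac23)+\tfrac34I(\tfrac{14}3)=0.6557\ldots$$

Using $e^{-u}\le b^2\le1$, and $h\ge\frac34e^{-2u/3}$ in the tail, we obtain

$$H\le1.5\,vu,\qquad H\le v\,\big(0.656-0.45e^{-5u/3}\big).\tag{A4}$$

**Bounds on $w$ and $\vartheta$.** The Taylor series of $\cosh$ and $\langle\delta^4\rangle\ge v^2$ give

$$w\ge vue^{-u}(1+vu^2/12).$$

Let $\mathcal L(z)=\coth z-1/z$ be the Langevin function. It is increasing and concave for $z\ge0$, with $\mathcal L(0)=0$. Then

$$\vartheta=\frac{\langle(\cosh u\delta-1)\,|\delta|\,\mathcal L(u|\delta|/2)\rangle}{\langle\cosh u\delta-1\rangle}\ge\mathcal L(u/2)\,\frac{\langle(\cosh u\delta-1)\,\delta^2\rangle}{\langle\cosh u\delta-1\rangle}\ge v\,\mathcal L(u/2).$$

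The first inequality uses concavity. The second holds because $\cosh u\delta$ and $\delta^2$ both increase with $|\delta|$.

**Proof of Eq. (18).** Recall that $v\le1$ and $\rho_0>0.747$. For $u\le0.2$, the left side of Eq. (18) is at most $1.5u-0.747ue^{-u}<0.18$. For larger $u$ it is at most $v(G-vq)$, where

$$G=0.656-0.45e^{-5u/3}-0.747g,\qquad g=ue^{-u}+\mathcal L(u/2),\qquad q=\frac{0.747}{12}u^3e^{-u}.$$

On $[0.2,1.25]$ the function $G$ is convex. Indeed,

$$e^uG''\ge0.747(2-u)-1.25e^{-2u/3},$$

and the right side is concave and positive at $u=0$ and $u=1.25$. Since $G(0.2)<0.187$ and $G(1.25)<0.181$, Eq. (18) holds on this interval.

The remaining intervals are covered by the following bounds.

| $u$ | $g\ge$ | $G\le$ | $q\ge$ |
|---|---|---|---|
| $[1.25,\,2]$ | 0.560 | 0.222 | 0.034 |
| $[2,\,5]$ | 0.560 | 0.238 | 0.052 |
| $[5,\,6]$ | 0.613 | 0.199 | 0.033 |
| $[6,\,\infty)$ | 0.671 | 0.155 | 0 |

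In the first row $g$ is concave, with end values $0.561\ldots$ and $0.583\ldots$, and $0.45e^{-5u/3}>0.016$. In the second row the convex function $ue^{-u}$ lies above its tangent at $u=3$. So $g\ge e^{-3}(9-2u)+\mathcal L(u/2)$, a concave function with end values $0.561\ldots$ and $0.563\ldots$ The last two rows use $g\ge\mathcal L(u/2)$. The function $q$ is unimodal, so it is bounded below by its end values.

With the tabulated numbers in place of $G$ and $q$, the expression $v(G-vq)$ increases on $0\le v\le1$. At $v=1$ it is below $0.19$ in every row. This proves Eq. (18).
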